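# A short proof of Brudnyi's $L^\infty$ estimate for the Banach-valued $\bar\partial$-problem in the disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brudnyi constructed a bounded linear solution operator for $\bar\partial F=f/(1-|z|^2)$, where $f$ is a bounded Banach-valued function supported on a quasi-interpolating subset of the unit disk. We prove his theorem from first principles with a single integral formula of the type introduced by P. Jones. The proof uses no interpolation theorem, no Blaschke product and no partition of the support into sparser sets. It also lowers the numerical constant from $2.5\cdot10^7$ to $22$ and improves the dependence on the width of the support. The same kernel gives a short proof of Brudnyi's companion theorem on the form of the solution away from the support.

## 1. Introduction

Let $\mathbb D$ be the open unit disk. For a finite or countable sequence $\zeta=\{z_j\}\subset\mathbb D$, write
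$$
\rho(z,w)=\Big|\frac{z-w}{1-\bar wz}\Big|,\qquad D(a,r)=\{z\in\mathbb D:\rho(z,a)<r\},\qquad \delta(\zeta)=\inf_i\prod_{j\ne i}\rho(z_i,z_j).
$$
An *$\epsilon$-chain* of $K\subset\mathbb D$ is a maximal subset $\zeta\subset K$ whose points are at mutual $\rho$-distance at least $\epsilon$. By maximality, $K\subset\bigcup_jD(z_j,\epsilon)$. The set $K$ is *quasi-interpolating* if it has such a chain with $0<\epsilon<1$ and $\delta(\zeta)>0$.

For a complex Banach space $X$, let $L^\infty(K,X)$ be the space of essentially bounded Bochner measurable functions $\mathbb D\to X$ that vanish a.e. off $K$. Let $C_\rho(\mathbb D,X)$ be the space of bounded functions $\mathbb D\to X$ that are uniformly continuous with respect to $\rho$, with the supremum norm. We consider weak (distributional) solutions of
$$
\frac{\partial F}{\partial\bar z}=\frac{f(z)}{1-|z|^2},\qquad z\in\mathbb D,\quad f\in L^\infty(K,X).\tag{1}
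$$

**Theorem A.** *Let $0<\epsilon<1$, let $\delta(\zeta)\ge\delta>0$, and let $K\subset\bigcup_jD(z_j,\epsilon)$ be Lebesgue measurable. For every complex Banach space $X$ there is a linear operator $L_K^X:L^\infty(K,X)\to C_\rho(\mathbb D,X)$ such that $L_K^Xf$ is a weak solution of (1) for every $f$, and*
$$
\|L_K^X\|\le M:=\frac{2e\,\epsilon}{1-\epsilon^2}\Big(3+4\log\frac1\delta\Big).\tag{2}
$$
*Moreover:*

(i) *$TL_K^X=L_K^YT$ for every bounded linear operator $T:X\to Y$, applied pointwise.*

(ii) *If $f$ has compact essential range, then $L_K^Xf$ has relatively compact range.*

(iii) *If $f$ is continuously differentiable on an open set $U\subset\mathbb D$, then so is $L_K^Xf$.*

### Previous results

Brudnyi's main theorem [2, Theorem 1.1] is this statement for an $\epsilon$-chain $\zeta$ of $K$, with the bound
$$
\|L_K^X\|\le c\,\epsilon\,Q,\qquad Q:=\frac1{1-\epsilon}\max\Big\{1,\frac{\log(1/\delta)}{(1-\epsilon_*)^2}\Big\},\qquad\epsilon_*:=\max\{\tfrac12,\epsilon\},
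$$
where $c<2.5\cdot10^7$. A nonquantitative version for smooth data with relatively compact range is [1, Theorem 3.5]. The theorem is applied to Runge-type approximation in [3].

The proof in [2] is the only proof of the full theorem that I know of. It uses Earl's bound for the constant of interpolation, P. Beurling's interpolating functions with a holomorphic parameter, and the structure of sublevel sets of interpolating Blaschke products. These give a Laurent splitting that corrects local solutions on very thin sets. Two successive decompositions reduce the general case to that one.

For scalar data there is an older method. Jones [6] gave an explicit solution of $\bar\partial F=\mu$ with bounded boundary values when $\mu$ is a Carleson measure; see [10] for the related interpolation formula. Havin, Nersessian and Ortega-Cerdà [5, Theorem 4 and its explicit proof] adapted his formula to obtain a solution of $\bar\partial F=g$ bounded throughout a half-plane. They assume that $|g|\,dx\,dy$ is a Carleson measure and that $g\operatorname{Im}z$ is bounded. The formula is used similarly in [8]. It is well known that it becomes linear once the measure in its exponent is fixed.

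### What is new

The weight in Lemma 2 below is Jones's, and its use for interior bounds has the precedents just cited. The contributions of this paper are the following.

1. **A short, self-contained proof of the whole of Brudnyi's theorem** (Section 2). No result on Carleson measures or interpolation is quoted. The outside facts used are the Schwarz lemma, the Cauchy–Pompeiu formula, basic integration theory and, for (ii), Mazur's theorem that a compact set has a compact closed absolutely convex hull.

2. **A stronger estimate.** Since $(1-\epsilon_*)^{-2}\ge4$, we have $M\le8e\,\epsilon Q<22\,\epsilon Q$. Thus Theorem A contains [2, Theorem 1.1] with $c=22$. For fixed $\delta<1$, the growth as $\epsilon\to1$ drops from $(1-\epsilon)^{-3}$ to $(1-\epsilon)^{-1}$.

3. **An explicit formula that proves the companion result** [2, Theorem 1.3], again with smaller constants (Section 3). That section is not needed for Theorem A.

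## 2. Proof of Theorem A

Write $dA=\pi^{-1}dx\,dy$. The function and the measure
$$
q(z,w)=1-\rho(z,w)^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-\bar wz|^2},\qquad d\lambda(w)=\frac{dA(w)}{(1-|w|^2)^2}
$$
are invariant under automorphisms of $\mathbb D$. We need two elementary computations. First, by Parseval's identity,
$$
\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{|1-se^{i\theta}z|^2}=\frac1{1-s^2|z|^2}\qquad(0\le s<1).\tag{3}
$$
Second, the function
$$
P(z,w)=\operatorname{Re}\frac{1+\bar wz}{1-\bar wz}=1+2\operatorname{Re}\sum_{n\ge1}z^n\bar w^n=\frac{1-|z|^2|w|^2}{|1-\bar wz|^2}
$$
satisfies
$$
\frac{1-|w|^2}{|1-\bar wz|^2}\le P(z,w)\le\frac{(1-|z|^2)+(1-|w|^2)}{|1-\bar wz|^2}.\tag{4}
$$

### Step 1. The size of $K$

**Lemma 1.** *Under the hypotheses of Theorem A, for every $z\in\mathbb D$,*
$$
\sum_jq(z,z_j)\le2+4\log\frac1\delta,\qquad
\int_Kq(z,w)\,d\lambda(w)\le\gamma:=\frac{\epsilon^2}{1-\epsilon^2}\Big(2+4\log\frac1\delta\Big).
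$$

The first inequality is an instance of the known principle that the Carleson condition can be tested on the support of the measure; compare [9]. We prove it directly.

*Proof.* Since $1-x^2\le2\log(1/x)$ for $0<x\le1$, we have
$$
\sum_jq(z_i,z_j)\le S:=1+2\log(1/\delta)\quad\text{for every }i.
$$
For the first inequality, we may restrict the indices to a finite set and, by invariance, take $z=0$. Put $m_j=q(0,z_j)=1-|z_j|^2$ and $m=\sum_jm_j$. By the series for $P$ and by (4),
$$
m^2\le m^2+2\sum_{n\ge1}\Big|\sum_jm_jz_j^n\Big|^2=\sum_{i,j}m_im_jP(z_i,z_j)\le\sum_{i,j}(m_i+m_j)\,q(z_i,z_j)\le2Sm.
$$
Hence $m\le2S$, as claimed.

Next, for all $a\in\mathbb D$ and $0<r<1$,
$$
r^2\,q(z,a)\le\int_{D(a,r)}q(z,w)\,d\lambda(w)\le\frac{r^2}{1-r^2}\,q(z,a).\tag{5}
$$
Indeed, by invariance we may take $a=0$. By (3), the integral then equals
$$
(1-|z|^2)\int_0^r\frac{2s\,ds}{(1-s^2)(1-s^2|z|^2)},
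$$
and the denominator lies between $(1-s^2)^2$ and $1$. Summing the upper bound in (5) over the disks $D(z_j,\epsilon)$ gives the second inequality. $\square$

### Step 2. Jones's weight

Lemma 1 at $z=0$ gives $\int_K(1-|u|^2)^{-1}dA(u)\le\gamma$. We may therefore define
$$
h_r(z)=\frac1{2\gamma}\int_{K\cap\{|u|\ge r\}}\frac{1+\bar uz}{1-\bar uz}\,\frac{dA(u)}{1-|u|^2},\qquad
E(z,w)=\exp\big(h_{|w|}(w)-h_{|w|}(z)\big).
$$
By dominated convergence, $E$ is continuous on $\mathbb D^2$ and holomorphic in $z$. Clearly $E(w,w)=1$.

**Lemma 2.** *We have $|E|\le e$ and, for every $z\in\mathbb D$,*
$$
\int_K\frac{|E(z,w)|}{|1-\bar wz|^2}\,dA(w)\le2e\gamma.
$$

*Proof.* If $|u|\ge|w|$, then (4) gives $P(w,u)\le2(1-|w|^2)/|1-\bar uw|^2$. Hence
$$
\operatorname{Re}h_{|w|}(w)\le\frac1\gamma\int_Kq(w,u)\,d\lambda(u)\le1.
$$
Fix $z$. The lower bound in (4) gives
$$
\operatorname{Re}h_r(z)\ge\psi(r):=\frac1{2\gamma}\int_{K\cap\{|u|\ge r\}}\frac{dA(u)}{|1-\bar uz|^2}\ge0.
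$$
Thus $|E(z,w)|\le e^{1-\psi(|w|)}\le e$. The function $\psi$ is absolutely continuous on $[0,1]$, and $\psi(1)=0$. Integrating in polar coordinates, we obtain
$$
\int_K\frac{|E(z,w)|}{|1-\bar wz|^2}\,dA(w)\le2\gamma\int_0^1e^{1-\psi(r)}\big(-\psi'(r)\big)\,dr=2e\gamma\big(1-e^{-\psi(0)}\big)\le 2e\gamma.\qquad\square
$$

### Step 3. The operator, its norm, and properties (i) and (ii)

Define $L=L_K^X$ by the Bochner integral
$$
Lf(z)=\int_Kk(z,w)f(w)\,dA(w),\qquad k(z,w)=\frac{E(z,w)}{(z-w)(1-\bar wz)}.\tag{6}
$$
We claim that
$$
\int_K|k(z,w)|\,dA(w)=\int_K\frac{|E(z,w)|}{\rho(z,w)\,|1-\bar wz|^2}\,dA(w)\le M\qquad(z\in\mathbb D).\tag{7}
$$
By Lemma 2, the region where $\rho(z,w)\ge\epsilon$ contributes at most $2e\gamma/\epsilon$.

On $D(z,\epsilon)$, use $|E|\le e$ and substitute $w=(z-v)/(1-\bar zv)$. Then $\rho(z,w)=|v|$ and $|1-\bar wz|^{-2}dA(w)=|1-\bar vz|^{-2}dA(v)$. By (3), this region contributes at most
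$$
e\int_{|v|<\epsilon}\frac{dA(v)}{|v|\,|1-\bar vz|^2}=e\int_0^\epsilon\frac{2\,ds}{1-s^2|z|^2}\le\frac{2e\,\epsilon}{1-\epsilon^2}.
$$
The two bounds add up to $M$, which proves (7). So (6) converges absolutely at every $z$, is linear in $f$, and satisfies $\sup_z\|Lf(z)\|\le M\|f\|_\infty$.

Property (i) holds because $k$ is scalar and independent of $X$, and bounded operators commute with Bochner integrals.

For (ii), let $W$ be the closed absolutely convex hull of the essential range of $f$. It is compact by Mazur's theorem. Since $f(w)\in W$ a.e., (7) gives $Lf(\mathbb D)\subset MW$.

### Step 4. The equation and property (iii)

Put $g(w)=f(w)/(1-|w|^2)$. This function is locally essentially bounded in $\mathbb D$, and it is integrable by Lemma 1 at $z=0$. By Fubini's theorem and the Cauchy–Pompeiu formula, its Cauchy transform
$$
\mathcal Cg(z)=\int_{\mathbb D}\frac{g(w)}{z-w}\,dA(w)
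$$
is a weak solution of (1).

The function $G(z,w)=\frac{1-|w|^2}{1-\bar wz}E(z,w)$ is holomorphic in $z$, with $|G|\le2e$ and $G(w,w)=1$. By the Schwarz lemma, $|G(z,w)-1|\le(2e+1)\rho(z,w)$. Hence $(G(z,w)-1)/(z-w)$ is holomorphic in $z$ and bounded by $(2e+1)/(1-|z|)$. It follows that
$$
Lf(z)-\mathcal Cg(z)=\int_{\mathbb D}\frac{G(z,w)-1}{z-w}\,g(w)\,dA(w)\quad\text{is holomorphic in }\mathbb D.\tag{8}
$$
So $Lf$ is a weak solution of (1).

For (iii), let $a\in U$ and choose $\chi\in C_c^\infty(U)$ equal to $1$ near $a$. Then $\mathcal C(\chi g)$ is $C^1$, being the convolution of a compactly supported $C^1$ function with a locally integrable one. The function $\mathcal C((1-\chi)g)$ is holomorphic near $a$. By (8), $Lf$ is $C^1$ near $a$.

### Step 5. Uniform continuity

Let $\|f\|_\infty\le1$. Fix $a\in\mathbb D$ and put $r=(1-|a|)/2$. On the Euclidean disk $\Delta=\{|w-a|<r\}$ we have $\|g\|\le1/r$ a.e. By (8), $Lf-\mathcal C(1_\Delta g)$ is holomorphic on $\Delta$. After rescaling,
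$$
Lf(a+rt)=\int_{\mathbb D}\frac{r\,g(a+rv)}{t-v}\,dA(v)+\Phi(t)\qquad(|t|<1),
$$
with $\Phi$ holomorphic. The integral has norm at most $\int_{|v|<2}|v|^{-1}dA(v)=4$, so $\|\Phi\|\le M+4$. The Schwarz lemma now gives
$$
\|Lf(a+rt)-Lf(a)\|\le\int_{\mathbb D}\Big|\frac1{v-t}-\frac1v\Big|\,dA(v)+2(M+4)|t|.
$$
The right side does not depend on $a$. It tends to $0$ with $t$, because translation is continuous in $L^1_{\rm loc}$.

Finally, any $z=a+rt\in\mathbb D$ satisfies $|1-\bar az|\le1-|a|^2+r|t|\le r(4+|t|)$, so $\rho(z,a)\ge|t|/(4+|t|)$. Hence $t\to0$ as $\rho(z,a)\to0$, uniformly in $a$. Thus $Lf\in C_\rho(\mathbb D,X)$, and Theorem A is proved. $\blacksquare$

## 3. The solution away from the support

Let $[K]_\nu=\bigcup_{a\in K}D(a,\nu)$. Let $\mathscr B$ be the Banach space of bounded linear operators from $L^\infty(K,X)$ to the space $H^\infty(\mathbb D,X)$ of bounded holomorphic functions. The number $Q$ is as in the introduction.

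**Theorem B.** *Let $K\ne\emptyset$ be as in Theorem A, and let $L$ be the operator (6). Let $0<\nu\le2-\sqrt3$ and $\eta=(2-\sqrt3)^3\nu/6$. Then there exist:*

- *a positive integer $n\le10^7Q/\nu^2$;*
- *sequences $\zeta^1,\dots,\zeta^n\subset K$ with $\delta(\zeta^i)\ge2^{-1/2}$, whose Blaschke products $B_i$ satisfy*
$$
K\subset\bigcup_i\{|B_i|\le\eta\}\subset\bigcup_i\{|B_i|<6\eta\}\subset[K]_\nu;
$$
- *holomorphic maps $H_i:\{\xi\in\mathbb C:|\xi|>\eta\}\to\mathscr B$, $1\le i\le n$, vanishing at $\infty$, with $\|H_i(\xi)\|\le\nu/14$;*
- *an operator $H_0\in\mathscr B$,*

*such that for all $f\in L^\infty(K,X)$ and $z\in\mathbb D\setminus[K]_\nu$,*
$$
Lf(z)=(H_0f)(z)+\sum_{i=1}^n\big(H_i(B_i(z))f\big)(z).\tag{9}
$$

This contains [2, Theorem 1.3], which has $1.25\cdot10^7$, $1/2$ and $3\nu/5$ in place of $10^7$, $2^{-1/2}$ and $\nu/14$.

*Proof.* Note that $311<\nu/\eta<312$. We use the triangle inequality in the form [4, Ch. I, Lemma 1.4]
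$$
\rho(a,c)\le\frac{\rho(a,b)+\rho(b,c)}{1+\rho(a,b)\rho(b,c)}.
$$

*The sequences.* Let $Z$ be an $(\eta/2)$-chain of $K$, and put $\tau=\eta/4$. The disks $D(a,\tau)$, $a\in Z$, are disjoint, so $Z$ is at most countable. They lie in $\bigcup_jD(z_j,\epsilon')$, where $\epsilon'=(\epsilon+\tau)/(1+\epsilon\tau)$. Since $\tau<1/3$,
$$
\frac{\epsilon'^2}{1-\epsilon'^2}=\frac{(\epsilon+\tau)^2}{(1-\epsilon^2)(1-\tau^2)}\le\frac1{1-\epsilon}.
$$
The lower bound in (5) and Lemma 1, applied with $\epsilon'$, give
$$
\sum_{a\in Z}q(z,a)\le\frac{2+4\log(1/\delta)}{\tau^2(1-\epsilon)}\le\frac{48Q}{\eta^2}\qquad(z\in\mathbb D).\tag{10}
$$
Put $n=\lceil96Q/\eta^2\rceil\le97Q/\eta^2<10^7Q/\nu^2$. We partition $Z$ into classes $\zeta^1,\dots,\zeta^n$ such that
$$
\sum_{b\in\zeta^i\setminus\{a\}}q(a,b)\le\frac12\qquad(a\in\zeta^i).\tag{11}
$$
This is a standard colouring argument; compare [7] and [4, Ch. X, §1]. If $Z$ is finite, choose a partition that minimizes the sum of $q(a,b)$ over pairs of distinct points in the same class. Moving $a$ to another class cannot lower that sum. So the left side of (11) is at most the average of the corresponding sums over all $n$ classes, which is at most $1/2$ by (10). If $Z$ is infinite, do this for an increasing sequence of finite sets exhausting $Z$, and pass to a subsequence along which each point's class is eventually constant.

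Discard the empty classes. Since $\prod(1-x_b)\ge1-\sum x_b$ for $x_b\in[0,1]$, (11) gives $\delta(\zeta^i)^2\ge1/2$. By Lemma 1,
$$
\sum_{a\in\zeta^i}q(z,a)\le2+2\log2<3.4\qquad(z\in\mathbb D).\tag{12}
$$
In particular, $\zeta^i$ has a Blaschke product $B_i$, and $|B_i(z)|=\prod_{a\in\zeta^i}\rho(z,a)$.

*The inclusions.* Partition $K$ into measurable sets $K_i\subset\bigcup_{a\in\zeta^i}D(a,\eta/2)$. Then $|B_i|<\eta/2$ on $K_i$, which gives the first inclusion.

For the last inclusion, let $z\notin[K]_\nu$. At most one $a\in\zeta^i$ has $\rho(z,a)<2/5$, because two such points would be at distance at most $20/29<2^{-1/2}$. That point, if it exists, has $\rho(z,a)\ge\nu$. For $2/5\le x\le1$ we have $\log(1/x)\le1.1(1-x^2)$, since this holds at both endpoints and $\log(1/x)$ is convex in $x^2$. With (12), this gives
$$
|B_i(z)|\ge\nu e^{-3.74}>\nu/43>6\eta.
$$

*The formula.* Apply Section 2 with $(K_i,\zeta^i,\eta/2,2^{-1/2})$ in place of $(K,\zeta,\epsilon,\delta)$. Call the resulting constant, weight and kernel $\gamma_i$, $E_i$ and $k_i$. Then $\gamma_i<\eta^2$. Put
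$$
L_if(z)=\int_{K_i}k_i(z,w)f(w)\,dA(w),\qquad H_0=L-\sum_{i=1}^nL_i.
$$
By (7) and (8), $H_0\in\mathscr B$. For $|\xi|>\eta$, define
$$
(H_i(\xi)f)(z)=\int_{K_i}k_i(z,w)\,\frac{B_i(z)-B_i(w)}{\xi-B_i(w)}\,f(w)\,dA(w).
$$
The numerator cancels the pole of $k_i$, and $|B_i(z)-B_i(w)|\le2\rho(z,w)$ by the Schwarz lemma. So the integrand is holomorphic in $z$ and has norm at most
$$
\frac{2|E_i(z,w)|}{|1-\bar wz|^2}\cdot\frac{\|f\|_\infty}{|\xi|-\eta/2}.
$$
Lemma 2 now shows that $H_i(\xi)\in\mathscr B$ and
$$
\|H_i(\xi)\|\le\frac{4e\eta^2}{|\xi|-\eta/2}\le8e\eta<\frac{\nu}{14}.
$$
Expanding $(\xi-B_i(w))^{-1}$ in a geometric series, which converges uniformly for $w\in K_i$, shows that $H_i$ is holomorphic in operator norm and vanishes at $\infty$.

If $z\notin[K]_\nu$, then $|B_i(z)|>\eta$, so we may set $\xi=B_i(z)$. The fraction in the definition of $H_i$ then equals $1$, and $(H_i(B_i(z))f)(z)=L_if(z)$. This proves (9). $\blacksquare$
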